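\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\def\P{{\bf P}}
\def\F{{\bf F}}
\def\O{{\mathcal O}}
\def\dv{\operatorname{div}}
\title{Smooth inseparable covers of rational surfaces without rational points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

Fix a prime $p$ and an algebraically closed field $k$ of characteristic $p$. Varieties are assumed geometrically integral. We call a variety $X$ of dimension $d$ over a field $K$ {\em inseparably rational} if there is a dominant, purely inseparable rational map $X\dashrightarrow \P^d$ {\em defined over $K$}.

Our purpose is to establish the following.

\begin{thm}
Let $K$ be a field of characteristic $p$ with a discrete valuation, for example $k(t)$ or $k((t))$. There is a smooth projective surface $X$ over $K$, with a generically finite, purely inseparable morphism
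$$X\longrightarrow \P^1\times\P^1$$
of degree $p^2$, such that $X(K)=\emptyset$.
\end{thm}

The background is the expectation of Lang and Manin that Fano varieties over $C_1$ fields have rational points. Over $\F_q$ this is a theorem of Esnault \cite{Es}. Kim \cite{Ki} showed that $H^i(X,W\O_X)\otimes{\bf Q}=0$ for $i>0$, so that the number of points is $1$ mod $q$. Inseparability causes no trouble in these proofs, because the invariants they use do not detect it.

Over $k(t)$, the theorem of de Jong and Starr \cite{dJS}, which extends \cite{GHS}, requires {\em separable} rational connectedness. Waldron and Witaszek \cite{WW} have found a smooth Fano fourfold without this property. Their fourfold has a purely inseparable cover by a Fano complete intersection. In a similar vein, Jovinelly, Lehmann and Riedl \cite{JLR} show that every projective globally $F$-regular variety has a purely inseparable cover with very free curves, possibly of positive genus. One could therefore hope that inseparability is harmless over $k(t)$ too, as long as the variety is smooth. Theorem 1 shows that this fails already for covers of rational surfaces.

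The theorem falls short of deciding whether every smooth Fano variety over $k(t)$ has a point. Our surfaces are not Fano, and we leave that question open.

Earlier examples are of two kinds. Lafon's Enriques surface \cite{La} and the surface $\sum_{i=0}^3t^ix_i^{p+1}=0$, for $p>2$, are smooth and have no point over $k((t))$. The latter is even geometrically unirational \cite{Sh}. But it has no point over the perfect closure either, whereas an inseparably rational variety has a dense set of such points. On the other hand, singular inseparable covers without points are easy to write down, as we recall below. For related examples that are regular but not smooth, see \cite{OS}. What is new in Theorem 1 is that $X$ is both smooth and inseparably rational.

\begin{cor}
There is a smooth projective inseparably rational variety of dimension $d\geq1$ over $k(t)$ without rational points if and only if $d\geq 2$. The same holds over $k((t))$.
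\end{cor}

The construction also says something about finite fields. When a $p$-group acts on a variety with $1$ mod $q$ points, it fixes one of them. This fails for the group scheme $\alpha_p$.

\begin{cor}
Over every finite field $\F_q$ there is a smooth projective inseparably rational surface, with $1$ mod $q$ rational points, and an action of $\alpha_p$ on it that fixes none of them.
\end{cor}

\section{Proof}

For a non-zero rational differential form $\eta$ on a normal surface over a perfect field, $\dv\eta$ denotes its divisor. The coefficient of a curve is the least order along it of the coefficients of $\eta$ in a local basis.

Consider first a cover $z^p=f$ of a rational surface, of the type used in \cite{Ko}. If $f$ is bounded on rational points, and $\tau$ has very negative valuation prime to $p$, then $z^p=f+\tau$ has no points. It is the twist of $z^p=f$ by the vector field $\partial/\partial z$. However, it is singular over the critical points of $f$, and the vector field need not lift to a resolution.

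We repair this by taking the quotient by a second vector field. That such a quotient can remove the singularities of an inseparable cover is an idea from \cite{WW}. Here it has to be chosen so that $\partial/\partial z$ survives on a resolution of the quotient.

Let $F$ be a perfect field of characteristic $p$. Let $\psi\in F(y)$ have only simple poles, and be finite and unramified at $\infty$. Let $a$ be its denominator, and write
$$\psi'=b/a^2 .$$
The polynomials $a$ and $b$ are coprime. Let $c$ be the monic squarefree polynomial with the same roots as $ab$. On $P=\P^1\times\P^1$, with coordinates $x,y$, put
$$f=\frac1{c(x)}+\psi(y),\qquad \Gamma=\frac{\psi(x)}{b(y)^p}.$$
Both functions are regular away from the lines $c(x)c(y)=0$. Let $Q\simeq\P^1\times\P^1$ be the Frobenius image of $P$, with coordinates $x^p,y^p$, and let $B\subset Q$ be the image of those lines.

\begin{prop}
There are a smooth projective surface $X_0$ over $F$, a purely inseparable morphism $X_0\to Q$ of degree $p^2$, a regular vector field $\partial$ on $X_0$, and a function $g$ regular over $Q-B$, such that
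$$\partial^p=0,\qquad \partial F(Q)=0,\qquad \partial g=1,\qquad g^{p^2}=f^p+\Gamma^{p^2}.$$
\end{prop}

Since $df\neq0$, we may form the fields
$$M=F(x,y,z)\ \hbox{ with }\ z^p=f,\qquad N=M^p(g)\ \hbox{ with }\ g=z+\Gamma .$$
Let $\partial$ be the derivation of $M$ over $F(x,y)$ with $\partial z=1$. Then $\partial g=1$ and $\partial^p=0$, and $\partial$ preserves $N$. Each step of the tower
$$F(Q)\subset M^p\subset N\subset M$$
has degree $p$. The formula for $g^{p^2}$ is clear. It shows that $g$ is regular over $Q-B$ on any normal model of $N$ that maps to $Q$.

So we only have to find a smooth projective model of $N$, mapping to $Q$, on which $\partial$ is regular. All the modifications below are canonical, hence defined over $F$, and we verify their properties over $\bar F$.

\medskip
{\em The pencil.} The function $f$ is indeterminate exactly at the points $c(x)=a(y)=0$. At such a point, $\alpha=c(x)$ and $\beta=1/\psi(y)$ are local coordinates, and $f=(\alpha+\beta)/\alpha\beta$. Blow up the point and put $\beta=\alpha\beta_1$. Then
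$$f=\frac{1+\beta_1}{\alpha\beta_1}.$$
One more blow-up, at $\alpha=1+\beta_1=0$, resolves $f$, and its exceptional curve maps isomorphically to $\P^1$. We obtain a morphism $f:S\to\P^1$ whose fibre $S_\infty$ is reduced with normal crossings.

Let $H\subset S$ be the union of these last exceptional curves, the lines $b(y)=0$, and the line $y=\infty$. The components of $H$ are pairwise disjoint, and they meet $S_\infty$ transversally at smooth points. Outside $S_\infty$, the morphism $f$ has finitely many critical points, all on the lines $b(y)=0$.

Regard $d\Gamma$ as a rational section of $\omega_{S/\P^1}$, and let $\Delta$ be its divisor. We have
$$d\Gamma\wedge df=\frac{b(y)^{1-p}}{a(y)^2}\,d\psi(x)\wedge dy ,$$
and $d\psi(x)$ has no zero or pole away from $c(x)=0$. Hence $\Delta$ is supported on $S_\infty\cup H$, and has negative coefficients along the lines $b(y)=0$. In particular:
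\begin{equation}
\parbox{0.85\textwidth}{If a point of $S-S_\infty$ lies on a positive component of $\Delta$, then $f$ is smooth there, and $\Delta$ is effective nearby.}
\end{equation}

\medskip
{\em A model of $M$.} Let $Y$ be the base change of $S\to\P^1$ along $z\mapsto z^p$. It is locally a hypersurface with isolated singularities, hence normal. Note that $df=0$ on $Y$.

Let $D$ be the reduced inverse image of $S_\infty\cup H$. Near a point with $z=\infty$, the pair $(Y,D)$ is toroidal, and the logarithmic $1$-forms have a basis $dz/z,\ \theta$, where $\theta$ is as follows.
\begin{itemize}
\item Over a node of $S_\infty$, write $1/f=uu'$. Then $Y$ is given by $(1/z)^p=uu'$, and $\theta=du/u$.
\item Over a point of $H$, let $u$ be a local equation of $H$. Then $1/z,u$ are coordinates, and $\theta=du/u$.
\item Elsewhere, complete $1/f$ to coordinates $1/f,u$ on $S$, and take $\theta=du$.
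\end{itemize}
In each case $\theta$ is a local generator of $\omega_{S/\P^1}(H)$. Therefore $d\Gamma=\gamma\theta$ on $Y$, where $\gamma$ is well defined up to a unit and has divisor supported on $D$.

Take the minimal resolution of the toric singularities over $z=\infty$. Then repeatedly blow up those nodes of the boundary over $z=\infty$ at which $\gamma/z$ is indeterminate. This stops by Euclid's algorithm, as $\gamma/z$ is locally a unit times a monomial. Call the result $(Y',D')$. The modifications are toroidal, so $dz/z,\theta$ is still a basis of the logarithmic forms. At each point with $z=\infty$, one of $\gamma/z$ and $z/\gamma$ is now regular.

We claim that near every closed point $o\in Y'$ there is a $1$-form $\theta'$ such that $\Sigma=\dv(dg\wedge\theta')$ satisfies
\begin{equation}
\Sigma\leq \dv(dg),\qquad \Sigma\leq0,
\end{equation}
and which is of one of two types:
\begin{itemize}
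\item[(a)] $\theta'=dw$, with $w$ regular;
\item[(b)] $\theta'=dw/w$, with $\dv w$ supported on $D'$, and moreover $o\in D'$ and $\Sigma\leq-D'$.
\end{itemize}

Suppose first that $z(o)$ is finite. Away from finitely many points, $Y'$ has local coordinates $z,u$, with $u$ a function on $S$. There $dg=dz+\gamma\,du$, where $\dv\gamma$ is the pull-back of $\Delta$. If $\Delta\leq0$ near $o$, take $\theta'=dz$. Then $\Sigma=\dv\gamma=\dv(dg)\leq0$. Otherwise, by (1), the coordinates $z,u$ exist at $o$ itself and $\gamma$ is regular there. Take $\theta'=du$. Then $\Sigma=\dv(dg)=0$.

Now suppose $z(o)=\infty$, so that
$$dg=z\,\frac{dz}{z}+\gamma\,\theta .$$
If $\gamma/z$ is regular at $o$, put $h=z$ and $\theta'=\theta$. If not, put $h=\gamma$ and $\theta'=dz/z$. Either way, $\Sigma=\dv h-D'$. The form $dg/h$ is a regular logarithmic form, so $\dv(dg)\geq\Sigma$. Also $\dv h\leq\dv z\leq0$ near $o$, so $\Sigma\leq-D'$. This proves the claim.

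\medskip
{\em The quotient.} Let $X'$ be the normal projective model of $N$ with structure sheaf $\O_{Y'}\cap N$. It maps to $Q$, and $\pi:Y'\to X'$ is a finite homeomorphism. Let $\rho:X_0\to X'$ be the minimal resolution \cite{Li}. As $F$ is perfect, $X_0$ is smooth. We show that $\partial$ is regular over a neighbourhood of $\pi(o)$, for each $o$.

With $w$ as in the claim, define forms of the field $N$ by
$$\eta=d(w^p)\ \hbox{ in case (a)},\qquad \eta=d(w^p)/w^p\ \hbox{ in case (b)},\qquad \Omega=dg\wedge\eta .$$
Then
\begin{equation}
\pi^*\dv_{X'}\Omega=p\Sigma-(p-1)\dv_{Y'}(dg).
\end{equation}
Indeed, at a general point of any curve, $\pi$ is the quotient of a smooth surface by a non-vanishing $p$-closed vector field. So there are formal coordinates $s,\sigma$ on $Y'$ such that $s,\sigma^p$ are coordinates on $X'$ (\cite{RS}; \cite{Ek}, I, Prop.~1.1). On $Y'$ we have
$$dg=g_s\,ds,\qquad dg\wedge dw=g_sw_\sigma\,ds\wedge d\sigma,$$
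while on $X'$ we have
$$dg\wedge d(w^p)=g_s\,w_\sigma^p\,ds\wedge d(\sigma^p).$$
This gives (3) in case (a). Dividing by $w$ and $w^p$ gives it in case (b).

By (2) and (3), $\pi^*\dv_{X'}\Omega\leq\Sigma$. So $\Omega$ has no zeros on $X'$ near $\pi(o)$. In case (b), it has a pole along every component of $\pi(D')$ there.

We now use the negativity lemma (\cite{KM}, Lemma 3.39): if $-Z$ is $\rho$-nef and $\rho_*Z$ is effective, then $Z$ is effective, and its support contains every fibre of $\rho$ that it meets. It applies to $Z=-\dv_{X_0}\Omega$, because the canonical class of a minimal resolution is $\rho$-nef. Shrink the neighbourhood so that it contains no singular point other than possibly $\pi(o)$. Over it, $\Omega$ has no zeros on $X_0$. In case (b), it has a pole along every curve in $\rho^{-1}\pi(D')$.

Since $\partial g=1$ and $\partial(w^p)=0$, the contraction of $\Omega$ with $\partial$ is $\eta$. On a smooth surface this gives
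$$\dv\partial=\dv\eta-\dv\Omega .$$
In case (a), $\eta$ is regular. In case (b), it has at most simple poles, and these lie in $\rho^{-1}\pi(D')$. In both cases $\dv\partial\geq0$, and the proposition follows.

\medskip
{\em The twist.} We turn to Theorem 1. Let $t\in K$ be a uniformizer, $\hat K$ the completion, and $F$ the perfect closure of $K$. Take
$$\psi=\frac{y}{y^2-t},\quad b=-(y^2+t)\qquad\hbox{if }p>2,$$
$$\psi=\frac{y^2+y+t}{y^3+t},\quad b=y^4+ty^2+t\qquad\hbox{if }p=2.$$
The poles of $\psi$ are simple, and it has a simple zero at $\infty$. Up to sign, each of $a$ and $b$ is a separable Eisenstein polynomial of degree $>1$, either in $y$ or in $y^2$. So neither has a root in the perfect closure of $\hat K$, and $B$ has no point over that field.

The objects of the proposition are defined over $K^{1/p^m}$ for some $m$. That field is isomorphic to $K$ as a discretely valued field, so we may assume they are defined over $K$. Let $v$ be the normalized valuation. We still have $B(\hat K)=\emptyset$.

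A rational function of one variable with no pole in $\P^1(\hat K)$ is bounded on $\P^1(\hat K)$, since $\hat K$ is closed in its algebraic closure. The function
$$\Lambda=f^p+\Gamma^{p^2}\in K(Q)$$
is a sum of products of such functions. We can therefore choose $\tau\in K$ with $v(\tau)$ prime to $p$ and
$$p\,v(\tau)<v(\Lambda)\quad\hbox{at every point of }Q(\hat K).$$

The vector field $\partial$ defines an action of $\alpha_p$ on $X_0$ over $Q$. Put $L=K(r)$ with $r^p=\tau$, so that $\operatorname{Spec}L$ is an $\alpha_p$-torsor. Let $X$ be the twist of $X_0$ by this torsor. Its structure sheaf is the kernel of $\partial-\partial/\partial r$ on $\O_{X_0}\otimes_KL$. It maps to $Q$, and $X_L\simeq (X_0)_L$ over $Q_L$. Thus $X$ is a smooth projective surface, purely inseparable of degree $p^2$ over $Q$.

The function $g+r$ is invariant, so it is a regular function on the part of $X$ over $Q-B$. It satisfies
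$$(g+r)^{p^2}=\Lambda+\tau^p .$$
A point of $X(\hat K)$ would lie over $Q-B$, and there we would have
$$p^2\,v(g+r)=p\,v(\tau).$$
This is impossible, as $p$ does not divide $v(\tau)$. Theorem 1 is proved.

\medskip
For Corollary 1, take $X\times\P^{d-2}$ when $d\geq2$. When $d=1$, an inseparably rational smooth projective curve has genus zero. It is then a conic, and has a point because the field is $C_1$.

For Corollary 2, we need $\psi=n/a$ over $\F_q$ such that $a$ and $b$ have no root in $\F_q$.

If $q$ is odd, choose a non-square $\delta$, and then $e$ with $e^2-\delta$ a non-square. This is possible since the quadratic character of $e^2-\delta$ sums to $-1$ over $e\in\F_q$. Put $\psi=(y+e)/(y^2-\delta)$, so that $b=-(y^2+2ey+\delta)$ is irreducible.

If $q$ is even, let $a$ be an irreducible cubic. The linear map $n\mapsto b=(na)'$ sends polynomials of degree $\leq2$ to squares of such polynomials. It is injective, because $na$ is not a square for $n\neq0$. So it is bijective, and we may take $b$ to be the square of an irreducible quadratic.

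In both cases $\deg n<\deg a$ and $\deg b=2\deg a-2$, so $\psi$ is finite and unramified at $\infty$, and the proposition applies. Every rational point of $X_0$ lies over $Q-B$, where $\partial g=1$. Hence none is fixed. Finally, $X_0$ is geometrically unirational, so its number of points is $1$ mod $q$ by \cite{Es}.

\end{document}
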